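\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ms}{\mu\mathrm{supp}}

\begin{document}

\title{A local intersection formula for arbitrary pairs of Lagrangian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection number of two definable Lagrangian cycles in a real symplectic manifold is the Euler integral of a local constructible function. Neither cycle has to be conic or smooth. The function commutes with symplectic reduction, is invariant under definable symplectic homeomorphisms, and is unique after a normalization. For a graph and a characteristic cycle it computes vanishing cycles. This extends Sch\"urmann's intersection formula from $C^2$-functions to Lipschitz functions. It also leads to an identity of cycles for all continuous definable functions, with no assumption on the intersection. The original formula fails for H\"older functions, and for $C^\infty$-functions which are not definable.
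\end{abstract}

\maketitle

\section*{Introduction}

Fix an o-minimal structure on the real field. We call a set or a continuous map \emph{tame} if it is locally definable; subanalytic sets are the basic example. Our main result is the following intersection formula.

\begin{thm}\label{main}
There is exactly one rule which assigns to any two Lagrangian cycles $A,B$ in a tame symplectic manifold $S$, with the same coefficients, a constructible function $\nu_{A,B}:S\to\Z$ with the following properties.
\begin{enumerate}
\item[(i)] It is additive in $A$ and in $B$, and commutes with tame symplectic open embeddings. In particular $\nu_{A,B}$ vanishes outside $|A|\cap|B|$.
\item[(ii)] If $|A|\cap|B|$ is compact, then
\begin{equation}\label{eq:main}
\int_S\nu_{A,B}\,d\chi=\sharp(A\cap B).
\end{equation}
\item[(iii)] Let $A,B,C$ be Lagrangian cycles in $S$, $T$ and $T\times S$, and let $pr_T$ be proper on $|C|\cap(T\times|A|)$. Then
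\begin{equation}\label{eq:red}
(pr_T)_*\,\nu_{B\times A,\,C}=\nu_{B,\,C\circ A}.
\end{equation}
\item[(iv)] For the line $\ell=\R\subset\C$ one has $\nu_{\ell,\ell}=1_\ell$.
\end{enumerate}
In every chart, with the rotation $R_{p,\theta}(z)=p+e^{i\theta}(z-p)$, it is given by
\begin{equation}\label{eq:rot}
\nu_{A,B}(p)=\sharp^+_p(R_{p,\theta}A\cap B).
\end{equation}
\end{thm}

The terms have the following meaning.
\begin{enumerate}
\item On $\C^n$ we use $z=x+i\xi$ and $\omega=\sum d\xi_j\wedge dx_j$. A tame homeomorphism between open sets is \emph{symplectic} if, on a dense open subset, it is $C^1$ and preserves $\omega$. A \emph{tame symplectic manifold} is given by an atlas with such transition maps. We orient it by $(-1)^{n(n-1)/2}\omega^n$. Examples are manifolds with a piecewise linear symplectic atlas and, in the subanalytic case, all real analytic symplectic manifolds.
\item A \emph{Lagrangian cycle} in $S^{2n}$ is a class $A\in H^n_\Lambda(S,\mathcal L)$, where $\Lambda$ is closed, tame and isotropic, and $\mathcal L$ is a local system with stalk $\Z$. Its support is $|A|$. Note that $\mathcal L\otimes\mathcal L=\Z_S$.
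\item If $W$ is open and $W\cap|A|\cap|B|$ is compact, then $\sharp_W(A\cap B)$ is the trace of $A\cup B$ over $W$. Let $A_\epsilon$ be a continuous family of cycles and $K$ a compact set. Suppose $K$ has a relatively compact open neighborhood $W$ such that all limit points of $\overline W\cap|A_\epsilon|\cap|B|$, for $\epsilon\to0^+$, lie in $K$. Then
\[\sharp^+_K(A_\epsilon\cap B):=\sharp_W(A_\epsilon\cap B)\qquad(0<\epsilon\ll1)\]
counts the intersection points which converge to $K$. The existence of $W$ is part of every statement containing this symbol.
\item $\int d\chi$ is the Euler integral, and $(pr_T)_*$ is Euler integration over the fibers. The \emph{reduction} $C\circ A:=(pr_T)_!(pr_S^*A\cup C)$ is a Lagrangian cycle in $T$. Here $C$ has the same coefficients as $B\times A$.
\end{enumerate}

Let $M$ be a manifold with a tame real analytic atlas, and $\pi:T^*M\to M$ its cotangent bundle. Let $\F$ be a bounded constructible complex over a field $k$ with finite dimensional stalks, and put $\alpha(x)=\chi(\F_x)$. Sch\"urmann \cite[Thms.~0.1, 2.1]{S1} proved
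\begin{equation}\label{eq:sch}
\chi\bigl(R\Gamma(K,R\Gamma_{\{f\ge0\}}\F)\bigr)=\sharp\bigl([df]\cap CC(\F)\bigr)
\end{equation}
for a definable $C^2$-function $f$ and a compact definable set $K\subset\{f=0\}$ over which the whole intersection lies. To compare this with Theorem~\ref{main}, consider the \emph{vanishing cycle function}
\[\varphi_f\alpha(x):=\chi\bigl((R\Gamma_{\{f\ge f(x)\}}\F)_x\bigr).\]

\begin{thm}\label{van}
Let $f:M\to\R$ be tame and continuous.
\begin{enumerate}
\item[(a)] Locally choose a definable family of $C^1$-functions $f_s$ converging uniformly to $f$. The Lagrangian cycle $CC(\alpha,f):=\lim_{s\to0^+}(CC(\alpha)-df_s)$ does not depend on this choice, and
\begin{equation}\label{eq:cycle}
CC(\varphi_f\alpha)=\lim_{s\to0^+}s^{-1}\cdot CC(\alpha,f).
\end{equation}
\item[(b)] If $f$ is locally Lipschitz, then the support of $[df]:=CC(1_M,-f)$ is proper over $M$, and
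\begin{equation}\label{eq:lip}
\varphi_f\alpha=\pi_*\,\nu_{[df],\,CC(\alpha)}.
\end{equation}
\end{enumerate}
\end{thm}

Translations and dilations are taken in the fibers of $\pi$. Where $f$ is $C^1$, we have $CC(\alpha,f)=CC(\alpha)-df$, and $[df]$ is the usual graph.

\begin{cor}\label{corK}
Let $f$ be tame and continuous, and let $K\subset\{f=0\}$ be any compact tame set. For every tame $C^2$-function $g\ge0$ with zero set $K$,
\[\chi\bigl(R\Gamma(K,R\Gamma_{\{f\ge0\}}\F)\bigr)=\sharp^+_K\bigl([\epsilon\,dg]\cap CC(\alpha,f)\bigr).\]
If $f$ is locally Lipschitz and $|[df]|\cap|CC(\F)|$ lies over $K$, then \eqref{eq:sch} holds.
\end{cor}

\begin{rem}
Formula \eqref{eq:sch} is false for semialgebraic functions of any H\"older class below Lipschitz (Example~\ref{ex1}). This is why $CC(\alpha,f)$ is needed in general. It is also false for non-tame $C^\infty$-functions, even if $K$ is a point and the cohomology is finite dimensional (Example~\ref{ex2}).

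The Lagrangian condition cannot be dropped from Theorem~\ref{main} either. A smooth cubic in $\C P^2$ is a torus with nonzero self-intersection. All its germs are symplectically isomorphic, so any local function on it has Euler integral zero.
\end{rem}

For two characteristic cycles, \eqref{eq:rot} becomes a local index formula for $\mu hom$.

\begin{thm}\label{muhom}
For constructible complexes $\F,\G$ on $M$ and every $p\in T^*M$,
\[\chi\bigl(\mu hom(\F,\G)_p\bigr)=\nu_{CC(\F),\,CC(\G)}(p).\]
\end{thm}

Here is an application in which no cotangent bundle occurs.

\begin{cor}\label{fix}
Let $\Phi$ be a tame symplectic homeomorphism of $S$ with compact fixed point set. Let $\iota(p)$ be the total index of the fixed points of $R_{p,\theta}\circ\Phi$ which converge to $p$ for $\theta\to0^+$. Then $\iota$ is constructible and independent of the chart, and the fixed point index of $\Phi$ is $\int_{\mathrm{Fix}(\Phi)}\iota\,d\chi$.
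\end{cor}

Formula \eqref{eq:sch} generalizes index theorems of Kashiwara \cite{Ka} and Kashiwara--Schapira \cite[Thm.~9.5.6]{KS}. In the holomorphic case it goes back to Dubson, L\^e, Ginsburg and Sabbah, and identities of cycles like \eqref{eq:cycle} go back to \cite{Gi,Sa}.

The model for \eqref{eq:main} is Behrend's theorem \cite{Be} in complex algebraic geometry. We take from it the idea of degenerating to a conic Lagrangian cycle and then applying the index theorem. Direct images of non-conic cycles were used to study Behrend's function in \cite{JS}. For two complex Lagrangian submanifolds of dimension $d$, locally the graph of $dh$ and the zero section, \eqref{eq:lip} gives $\nu=1-\chi(\text{Milnor fiber of }h)$. This is $(-1)^d$ times Behrend's function.

In real geometry, limits of characteristic cycles were studied by Schmid--Vilonen \cite{SV} and Fu--McCrory \cite{FM}, and compositions of conic classes in \cite{KS2}. The closest recent work known to us is that of Fernandes--Kudomi--Takeuchi \cite{FKT}. They compute the characteristic cycles of real nearby cycles, specializations and microlocalizations. In the subanalytic case Theorem~\ref{muhom} is essentially a local form of their last formula, and we include it in order to identify $\nu$. Our contribution is Theorem~\ref{main} for general pairs of cycles, including its invariance, reduction and uniqueness statements, and Theorem~\ref{van} for nonsmooth functions.

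The idea of attaching a Lagrangian cycle to a nonsmooth function is due to Fu \cite{Fu}. Small positive Hamiltonian perturbations are used in a related way in \cite{NZ}. For degree formulas for the real Milnor fiber of a non-isolated singularity, see \cite{Du}. We do not consider symplectic homeomorphisms which are not tame.

\section{Lagrangian cycles}

We use the basic results of tame geometry \cite{vdD,DM} freely. A smooth form $\vartheta$ \emph{vanishes} on a tame set $X$ if $u^*\vartheta=0$ for each tame $C^1$-map $u$ from an open subset of some $\R^d$ to $X$. This can be tested on a dense open subset of the source. By the rank theorem it is therefore equivalent to vanishing on all tame $C^1$-submanifolds contained in $X$. By definable choice, we may also lift $u$ along a definable surjection when testing it.

A tame set $X\subset\C^n$ is \emph{isotropic} if $\omega$ vanishes on it; then $\dim X\le n$. The \emph{limit set} of a tame family $X=\bigcup_{s>0}X_s\times\{s\}$ is $X_0:=\{v\mid(v,0)\in\overline X\}$. Here $X$ is required to be tame also along $s=0$.

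\begin{lem}\label{iso}
If $\vartheta$ vanishes on $X_s$ for all $s>0$, then it vanishes on $X_0$.
\end{lem}

\begin{proof}
Otherwise $X_0$ contains a definable $C^1$-submanifold $Y$ on which $\vartheta$ is nowhere zero. Locally stratify $\overline X$, compatibly with $X$ and $Y$, so that Thom's condition holds for the function $s$ \cite{Loi}. Let $y$ lie in a stratum which is open in $Y$. Then $T_yY$ is contained in a limit of tangent spaces to the fibers of $s$ on a stratum of $X$. So $\vartheta$ vanishes on $T_yY$, a contradiction.
\end{proof}

In particular, closures of isotropic sets are isotropic. So the graph of a tame symplectic homeomorphism is isotropic for $\omega\oplus(-\omega)$, and such a map preserves isotropic sets. Hence Lagrangian cycles make sense on $S$. As in \cite[Sec.~9.2]{KS}, they are the tame Borel--Moore $n$-cycles with isotropic support, and they form a sheaf.

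In Theorem~\ref{main}(iii), the forms $\omega_T+\omega_S$ and $\omega_S$ vanish on $|C|\cap(T\times|A|)$. So the image of this set in $T$ is isotropic, and $C\circ A$ is Lagrangian. We normalize $(pr_T)_!$ so that the projection formula reads
\begin{equation}\label{eq:proj}
\sharp\bigl((B\times A)\cap C\bigr)=\sharp\bigl(B\cap(C\circ A)\bigr).
\end{equation}

Next let $A_s$, $0<s<s_0$, be Lagrangian cycles obtained from one cycle by a tame isotopy, with supports in a closed tame family $X$ of isotropic sets. They define a class in
\[H^n_X(S\times\,]0,s_0[,\mathcal L)\simeq H^n_{\overline X}(S\times[0,s_0[,\mathcal L).\]
Its restriction to $s=0$ is the \emph{limit} $\lim A_s$ of \cite[Sec.~3]{SV}. This construction is local on $S$, and the limit is Lagrangian by Lemma~\ref{iso}. If $W$ is relatively compact and $X_0\cap|B|\cap\partial W=\emptyset$, homotopy invariance gives
\begin{equation}\label{eq:cont}
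\sharp_W(B\cap\lim A_s)=\sharp_W(B\cap A_s)\qquad(0<s\ll1).
\end{equation}

On $T^*M$ we use the coefficients $\pi^{-1}or_M$. For a $C^1$-function $h$, the class $[dh]$ is the translate of $CC(1_M)$ by $dh$. Our orientation gives
\begin{equation}\label{eq:sign}
\sharp(e^{i\theta}\R^n\cap\R^n)=1\qquad(0<\theta<\pi).
\end{equation}
So a nondegenerate minimum counts $+1$, and $\sharp([dh]\cap CC(\F))$ is the number used in \cite{KS,S1}. If one of the cycles is proper over $M$, we also write $\sharp_W$ and $\sharp^+_K$ for subsets $W,K$ of $M$; these refer to the projections of the intersection points.

We need the following facts from \cite[Chaps.~VIII, IX]{KS}. For the tame setting see \cite[Sec.~10]{SV}, \cite[Chap.~5]{S2} and \cite[Thm.~1.2]{S1}.
\begin{enumerate}
\item[(C1)] $CC$ is an isomorphism from the sheaf of constructible functions onto the sheaf of conic Lagrangian cycles. The micro-support $\ms(\F)$ is closed, conic, tame and isotropic, and contains the support of $CC(\F):=CC(\alpha)$.
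\item[(C2)] Let $h$ be any $C^2$-function, with $\mathrm{supp}(\F)\cap\{h\le c'\}$ compact for some $c'>c$. If $dh\notin\ms(\F)$ along $\{h=c\}$, then
\[\chi\bigl(R\Gamma(\{h\le c\},\F)\bigr)=\sharp_{\{h<c\}}\bigl([dh]\cap CC(\F)\bigr).\]
\item[(C3)] $CC(\G\boxtimes D\F)=\pm\,CC(\G)\times CC(\F)^a$, where $a$ is the antipodal map and the sign depends only on $\dim M$.
\end{enumerate}

The Liouville form vanishes on a closed conic tame isotropic set $\Lambda$. Hence a tame $C^2$-function $g$ is locally constant on $\{x\mid dg_x\in\Lambda\}$.

\begin{lem}\label{cone}
Let $C$ be a Lagrangian cycle in a neighborhood of the zero section $M\subset T^*M$, and $Z:=|C|\cap M$. Then
\[\lim_{s\to0^+}s^{-1}C=CC(e_C)\]
for a unique constructible function $e_C$, which vanishes outside $Z$. Let $g\ge0$ be a tame $C^2$-function, and $K$ a compact tame set with
\begin{equation}\label{eq:K}
Z\cap\{g=0\}\subset K\subset\{g=0\}.
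\end{equation}
Then $\int_Ke_C\,d\chi=\sharp^+_K([\epsilon\,dg]\cap C)$.
\end{lem}

\begin{proof}
The limit set $\Lambda_0$ of $s^{-1}|C|$ is conic, isotropic and lies over $Z$. So (C1) gives $e_C$. Write $e_C=\chi(\G)$ with $\G$ supported in $Z$, and put
\[\Sigma:=\{x\mid dg_x\in\Lambda_0\cup\ms(\G)\}\subset Z.\]
As $g$ is locally constant on $\Sigma$, the set $\Sigma\cap\{g>0\}$ is closed. So $K$ has a relatively compact open neighborhood $W$ with $\overline W\cap\Sigma\subset K$. A limit of points $x$ with $\epsilon\,dg_x\in|C|$ and $\epsilon\to0$ lies in $\Sigma$. Hence $W$ defines $\sharp^+_K$. By \eqref{eq:cont} and (C2), for small $\epsilon,c>0$,
\[\sharp_W([\epsilon\,dg]\cap C)=\sharp_W([dg]\cap\epsilon^{-1}C)=\sharp_W([dg]\cap CC(e_C))=\int_{W\cap\{g\le c\}}e_C\,d\chi.\]
Finally, the integral of $e_C$ over $W\cap\{g=t\}$ is independent of $t\in\,]0,c]$, and $\int 1_{]0,c]}\,d\chi=0$. So only $K$ contributes.
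\end{proof}

\section{Intersection formula}

We begin in an open set $U\subset\C^n$, and identify $T^*\C^n$ with $\C^n\times\C^n$ by the Euclidean metric. The linear isomorphism
\[\kappa(a,b):=\Bigl(\frac{a+b}2,\,-i(b-a)\Bigr)\]
pulls the symplectic form of $T^*\C^n$ back to $(-\omega)\oplus\omega$. Let $g$ be a tame $C^2$-function on $\C^n$ with $\sup\|D^2g\|<2$. The inverse image under $\kappa$ of the graph of $dg$ is the graph of
\[\psi_g:=(id+\tfrac i2\nabla g)\circ(id-\tfrac i2\nabla g)^{-1}.\]
So $\psi_g$ is a tame symplectic diffeomorphism. This is Poincar\'e's classical construction from a generating function. We use it because Hamiltonian flows need not be tame. After a cut-off, $\psi_{\epsilon g}$ is defined near any compact set, for any tame $C^2$-function $g$ on $U$ and small $\epsilon$.

For $g=|z-p|^2/2$ one gets $\psi_{\epsilon g}=R_{p,\theta}$ with $\theta=2\arctan(\epsilon/2)$. If $g$ depends only on $x$, then $\psi_{\epsilon g}$ is the translation by $\epsilon\,dg$.

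\begin{prop}\label{chart}
Let $A,B$ be Lagrangian cycles in $U$, and $Z:=|A|\cap|B|$. Then \eqref{eq:rot} defines a constructible function, additive in $A$ and $B$. For $g\ge0$ and $K$ as in \eqref{eq:K},
\begin{equation}\label{eq:dyn}
\int_K\nu_{A,B}\,d\chi=\sharp^+_K(\psi_{\epsilon g}A\cap B).
\end{equation}
\end{prop}

\begin{proof}
The cycle $C:=\pm\kappa(A\times B)$ is Lagrangian near the zero section of $T^*U$, and its support meets the zero section in $Z$. The class $\kappa^*[\epsilon\,dg]$ is that of the graph of $\psi_{\epsilon g}$, oriented by continuity from the diagonal. By reduction to the diagonal, we can choose the sign of $C$, depending only on $n$, so that
\[\sharp([\epsilon\,dg]\cap C)=\sharp(\psi_{\epsilon g}A\cap B)\]
on corresponding compact open pieces of the two intersections. Corresponding points of $U$ have distance $O(\epsilon)$. So Lemma~\ref{cone} gives \eqref{eq:dyn} for the function $e_C$. The case $g=|z-p|^2/2$ shows $e_C=\nu_{A,B}$.
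\end{proof}

The left side of \eqref{eq:dyn} does not depend on $g$. The next two proofs rest on this.

\begin{prop}\label{inv}
If $\Phi:U\to U'$ is a tame symplectic homeomorphism, then $\nu_{\Phi A,\Phi B}\circ\Phi=\nu_{A,B}$.
\end{prop}

\begin{proof}
Fix $p\in U$, and write $p',A',B'$ for the images of $p,A,B$. In this proof a bar denotes complex conjugation, which reverses $\omega$. The oriented topological manifold $\Gamma=\{(z,\overline{\Phi z})\}$ is a Lagrangian cycle in $U\times\overline{U'}$. The map $\Phi$ preserves the orientation, since it does so on a dense open set. So we can orient $\Gamma$ such that, for all $n$-cycles $E,E'$ and on corresponding compact open pieces,
\[\sharp\bigl((E\times\overline{E'})\cap\Gamma\bigr)=\sharp(E\cap\Phi^{-1}E')=\sharp(\Phi E\cap E').\]
Apply \eqref{eq:dyn} to the pair $(A\times\overline{B'},\Gamma)$ and $K=\{(p,\overline{p'})\}$. Both functions
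\[g_1(z,w)=|z-p|^2/2,\qquad g_2(z,w)=|w-\overline{p'}|^2/2\]
satisfy \eqref{eq:K}, because $\Phi$ is bijective. The first moves $A\times\overline{B'}$ to $R_{p,\theta}A\times\overline{B'}$, and the second moves it to $A\times\overline{R_{p',-\theta}B'}$. Hence
\[\sharp^+_p(R_{p,\theta}A\cap B)=\sharp^+_{p'}(A'\cap R_{p',-\theta}B')=\sharp^+_{p'}(R_{p',\theta}A'\cap B').\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1.) Define $\nu_{A,B}$ by \eqref{eq:rot} in charts on which $\mathcal L$ is trivial. A change of trivialization changes the sign of both cycles and has no effect. By Proposition~\ref{inv} these functions glue and satisfy (i). Property (iv) is \eqref{eq:sign}, and (ii) is the case of (iii) where $T$ is a point.

\smallskip
2.) For (iii), fix $B$, $C$ and $t\in T$. The fiber $C_t:=\{v\in S\mid(t,v)\in|C|\}$ is isotropic, so $\dim C_t\le n$. Consider any Lagrangian cycle $A$ for which $Q:=|A|\cap C_t$ is compact. Choose a relatively compact open neighborhood $S'$ of $Q$. Over a small neighborhood of $t$, the map $pr_T$ is proper on $|C|\cap(T\times(|A|\cap S'))$. This defines the germ of $C\circ A$ at $t$, independently of $S'$. We claim that
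\[\Delta(A):=\int_{\{t\}\times Q}\nu_{B\times A,C}\,d\chi-\nu_{B,C\circ A}(t)\]
is zero. This number is additive in $A$. It depends only on the germ of $A$ along $Q$, and is additive over open and closed pieces of $Q$.

Suppose first that $Q$ lies in a chart on which $\mathcal L$ is trivial. Apply \eqref{eq:dyn} in a product chart, with $g(t',v)=|t'-t|^2/2$ and $K=\{t\}\times Q$. By \eqref{eq:proj},
\[\int_K\nu_{B\times A,C}\,d\chi=\sharp^+_K\bigl((R_{t,\theta}B\times A)\cap C\bigr)=\sharp^+_t\bigl(R_{t,\theta}B\cap(C\circ A)\bigr).\]
So $\Delta(A)=0$ in this case, and hence also whenever $Q$ is finite.

\smallskip
3.) In general, cover $Q$ by the interiors of compact tame sets $Q_1,\dots,Q_N$, with each $Q_j$ in such a chart $U_j$. Choose semialgebraic $C^2$-functions $\rho_j$ with compact support in $U_j$ and equal to $1$ near $Q_j$. For small $v_j\in\C^n$, let $\psi_j$ be the map with generating function $\rho_j(z)\langle-iv_j,z\rangle$, extended by the identity to $S$. On a fixed neighborhood of $Q_j$ it is the translation by $v_j$.

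Put $\Psi_v:=\psi_N\circ\dots\circ\psi_1$, with $v=(v_1,\dots,v_N)$. Then $\Psi_vA-A$ is a telescoping sum of Lagrangian cycles, each with compact support in one $U_j$. By step 2, $\Delta(\Psi_vA)=\Delta(A)$.

Let $v$ vary in a small ball. Then every $a\in|A|$ with $\Psi_va\in C_t$ lies in some $Q_j$. On the definable set
\[E_j:=\{(a,v)\mid a\in|A|\cap Q_j,\ \Psi_va\in C_t\},\]
the data $a$, $\Psi_va$ and $(v_l)_{l\ne j}$ determine $v_j$, namely
\[v_j=(\psi_N\cdots\psi_{j+1})^{-1}(\Psi_va)-\psi_{j-1}\cdots\psi_1(a).\]
Therefore $\dim E_j\le n+n+2n(N-1)=2nN$, which is the dimension of the space of parameters $v$. For generic $v$ the set $\Psi_v|A|\cap C_t$ is thus finite, and $\Delta(\Psi_vA)=0$ by step 2. This proves (iii).

\smallskip
4.) For uniqueness, let $d$ be the difference of two rules. It satisfies (i) and (iii), and $d_{\ell,\ell}=0$. By (i) and (ii), it vanishes at isolated points of an intersection.

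We first show that $d(E):=d_{\ell,E}(0)$ vanishes for each germ $E$ of a $1$-cycle in $(\C,0)$. Such a germ is an integral combination of outward oriented half-branches, with coefficient sum zero. A half-branch is one of the two halves $e_\pm$ of $\ell$, or meets $\ell$ only at $0$. Let $u_\pm$ be the halves of $i\R$. Modulo $\ell$ and cycles meeting $\ell$ only at $0$, every $E$ is a multiple of $e_+-u_+$. Moreover $e_+-u_+$ is congruent to $e_--u_-$. The symplectic map $z\mapsto-z$ reverses the orientation of $\ell$, so
\[d(e_+-u_+)=-d(e_--u_-)=-d(e_+-u_+).\]
Hence $d(E)=0$.

\smallskip
5.) Now let $A,B$ be cycles in a ball $U\subset\C^n$ around $0$. Consider on $\C\times U$ the semialgebraic map
\[\Theta(t+i\tau,z):=\Bigl(t-\frac{|z|^2}{1+\tau^2}+i\tau,\ \frac{1+i\tau}{1-i\tau}\,z\Bigr).\]
It is symplectic, being the time one flow of $|z|^2\arctan\tau$. Put $C:=\Theta(i\R\times B)$. Its intersection with $\ell\times U$ is the graph $\{(-|z|^2,z)\}$ over $B$. So the reduction of $C$ by $\ell$ is $\pm B$. Property (iii), with the two factors exchanged, gives
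\[d_{A,B}(0)=\pm\,d_{\ell\times A,C}(0,0).\]
On the other hand, $|C|$ is proper over a small disc around $0\in\C$, and its fiber over $0$ is contained in $\{(0,0)\}$. So (iii) and step 4 give
\[d_{\ell\times A,C}(0,0)=d_{\ell,C\circ A}(0)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{fix}]
Apply \eqref{eq:main} to $\{(\Phi z,z)\}$ and the diagonal in $S\times S$, with the symplectic structure of the second factor reversed. Compute $\nu$ at $(p,p)$ by \eqref{eq:dyn}, with $g=|z-p|^2/2$ on the first factor. This replaces $\Phi$ by $R_{p,\theta}\circ\Phi$. Intersection numbers and fixed point indices differ by the same sign locally and globally.
\end{proof}

\section{Vanishing cycles}

The families required in Theorem~\ref{van} always exist. Extend $f$ from a closed ball to $\R^m$ by the nearest point retraction, and use the Lasry--Lions regularization \cite{LL}
\[f_s(x):=\sup_z\inf_y\Bigl(f(y)+\frac{|z-y|^2}{2s}-\frac{|z-x|^2}{s}\Bigr).\]
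This is a definable family of $C^{1,1}$-functions converging uniformly to $f$. A Lipschitz constant for $f$ is also one for all $f_s$.

For any definable family of $C^1$-functions, $df_s(x)$ is jointly continuous for small $s>0$ \cite[Ch.~6, \S2]{vdD}. So translation by $-df_s$ is a tame symplectic isotopy. Steps 1--3 below adapt the curve selection argument of \cite[Thm.~9.5.6]{KS} and \cite{S1} to such a family.

\begin{proof}[Proof of Theorem \ref{van}]
1.) We work near $0\in\R^m$, with $f(0)=0$ and $r(y)=|y|^2/2$, so that $dr_y=y$. Let $\Lambda$ be the union of $\ms(\F)$ and the zero section. The Liouville form of $T^*(\R^m\times\R)$ vanishes on
\[\widehat\Lambda_s:=\{(y,f_s(y);\,\xi-\tau\,df_s(y),\tau)\mid(y,\xi)\in\Lambda,\ \tau\ge0\}.\]
By Lemma~\ref{iso} it vanishes on the limit set $\widehat\Lambda_0$.

For part (b) we take the $f_s$ uniformly Lipschitz. The limit set $L$ of the graphs of $df_s$ is then proper over $\R^m$ and contains the support of $[df]=\lim[df_s]$. In this case we replace $\widehat\Lambda_0$ by the larger closed conic set
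\[\{(y,f(y);\,\xi-\tau\xi',\tau)\mid(y,\xi)\in\Lambda,\ (y,\xi')\in L,\ \tau\ge0\}.\]
The Liouville form still vanishes on it. Indeed, apply Lemma~\ref{iso} to the form $dt-\xi'dy$ and the $1$-jets of the $f_s$.

Put $P:=\{(y,c,\tau)\mid(y,f(y);cy,\tau)\in\widehat\Lambda_0\}$. Along a definable arc in $P$ we have, apart from finitely many points,
\begin{equation}\label{eq:arc}
c\cdot(r\circ y)'+\tau\cdot(f\circ y)'=0.
\end{equation}
For every sufficiently small closed ball $\B$ around $0$ this implies:
\begin{enumerate}
\item[($\ast$)] If $y\in\B$ and $(y,0,1)\in P$, then $f(y)=0$.
\item[($\ast\ast$)] If $0\ne y\in\B$ and $(y,1,\tau)\in P$, then $\tau>0$ and $f(y)<0$.
\end{enumerate}
Otherwise curve selection and definable choice give an arc of counterexamples starting at $y=0$. In the first case $f$ is constant along it. In the second case $(r\circ y)'>0$, so $\tau>0$ and $f$ decreases along it. Both are contradictions.

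We also take $\B$ so small that $\pm dr\notin\Lambda$ on $\partial\B$, and that
\begin{equation}\label{eq:milnor}
\varphi_f\alpha(0)=\chi\bigl(R\Gamma(\B,\F)\bigr)-\chi\bigl(R\Gamma(\B\cap\{f\le c\},\F)\bigr)
\end{equation}
for $c<0$ close to $0$. This is the usual description by the left Milnor fiber; it follows from Hardt triviality.

\smallskip
2.) On $E:=\{y\in\partial\B\mid(y,1,\tau)\in P\text{ for some }\tau\}$, the function $f$ is constant along definable arcs, by \eqref{eq:arc} and $\tau>0$. So it takes finitely many values there, all negative. Fix $\eta>0$ with $f<-6\eta$ on $E$. Take it so small that the restriction maps between the complexes $R\Gamma(\B\cap\{f\le c\},\F)$, $-6\eta\le c<0$, are isomorphisms.

For $0<s\ll\epsilon\ll1$, the function $h:=f_s+\epsilon r$ satisfies $|h-f|<\eta/2$ on $\B$, and has the following properties:
\begin{enumerate}
\item[(I)] If $y\in\partial\B$ and $dh_y+\lambda y\in\Lambda$ for some $\lambda\ge0$, then $f(y)<-6\eta$.
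\item[(II)] If $y\in\B$ and $dh_y\in\Lambda$, then $|f(y)|<\eta$ and $y\notin\partial\B$.
\end{enumerate}
In (I) we have $(y,f_s(y);y,\tau)\in\widehat\Lambda_s$ with $\tau=1/(\epsilon+\lambda)\le1/\epsilon$. For fixed $\epsilon$ and $s\to0$, such points $y$ accumulate only on $E$. In (II) we have $(y,f_s(y);\epsilon y,1)\in\widehat\Lambda_s$. For $(s,\epsilon)\to0$, such points accumulate only on $\{f=0\}$, by ($\ast$). Then (I) excludes $\partial\B$.

In the same way, $y\in\B$ and $(y,\epsilon,1)\in P$ imply $|f(y)|<\eta$ for small $\epsilon$. Such a point is not in $E$. Hence
\begin{equation}\label{eq:bdry}
(y,\epsilon,1)\notin P\qquad\text{for all }y\in\partial\B.
\end{equation}

\smallskip
3.) We claim that, with $\B^\circ$ the open ball,
\begin{equation}\label{eq:count}
\sharp_{\B^\circ}\bigl([df_s+\epsilon\,dr]\cap CC(\alpha)\bigr)=\varphi_f\alpha(0).
\end{equation}
The conditions on $h$ in step 2 are open in the $C^1$-topology, and the left side is locally constant. So we may replace $h$ by a smooth approximation.

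Let $\F':=\F\otimes k_{\B}$. Over $\partial\B$ its micro-support lies in $\Lambda-\R_{\ge0}\,dr$ \cite[Prop.~5.4.14]{KS}. So a point with $dh\in\ms(\F')$ either lies on $\partial\B$ and has $h<-5\eta$, or lies in $\B^\circ$ and has $h>-3\eta/2$. Apply (C2) to $\F'$, once with large $c$ and once with $c=-2\eta$. The left side of \eqref{eq:count} becomes
\[\chi\bigl(R\Gamma(\B,\F)\bigr)-\chi\bigl(R\Gamma(\B\cap\{h\le-2\eta\},\F)\bigr).\]
Inside $\B$ we have
\[\{f\le-5\eta\}\subset\{h\le-4\eta\}\subset\{f\le-3\eta\}\subset\{h\le-2\eta\}.\]
On cohomology, restriction from the third set to the first is an isomorphism by the choice of $\eta$. Restriction from the fourth to the second is an isomorphism by the microlocal Morse lemma \cite[Cor.~5.4.19]{KS}. So all three restriction maps are isomorphisms, and \eqref{eq:milnor} gives \eqref{eq:count}.

\smallskip
4.) Let $C:=\lim(CC(\alpha)-df_s)$. For small $\B$ and $\epsilon$, Lemma~\ref{cone} gives $e_C(0)=\sharp_{\B^\circ}([\epsilon\,dr]\cap C)$. By \eqref{eq:bdry} and \eqref{eq:cont}, this is the left side of \eqref{eq:count}. Since the point $0$ was arbitrary, $e_C=\varphi_f\alpha$.

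Let $C'$ be the limit for another family. Applying the last result to $f+q$, we get $e_{C-dq}=e_{C'-dq}$ for every polynomial $q$ of degree at most $2$. If the difference of $C$ and $C'$ were nonzero, we could choose $q$ such that the graph of $dq$ meets its support transversally at a generic point. Then $e_{C-dq}$ and $e_{C'-dq}$ would differ there by plus or minus the multiplicity. So $C=C'$, the local limits glue, and (a) is proved.

\smallskip
5.) In the Lipschitz case, apply \eqref{eq:dyn} with $g=r\circ\pi$ and $K=|[df]|\cap T^*_0M$. Since $|[df]|$ is proper over $M$, we get for small $\B$ and $\epsilon$
\[\bigl(\pi_*\nu_{[df],CC(\alpha)}\bigr)(0)=\sharp_{\B^\circ}\bigl(([df]+\epsilon\,dr)\cap CC(\alpha)\bigr).\]
By \eqref{eq:bdry} for the enlarged set $\widehat\Lambda_0$, the sets $L+\epsilon\,dr$ and $\Lambda$ do not meet over $\partial\B$. The $df_s$ are uniformly bounded, so \eqref{eq:cont} identifies this number with the left side of \eqref{eq:count}. This proves (b).
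\end{proof}

\begin{proof}[Proof of Corollary \ref{corK}]
The Euler characteristic in question is $\int_K\varphi_f\alpha\,d\chi$. The first claim follows from \eqref{eq:cycle} and Lemma~\ref{cone}. The second follows from \eqref{eq:lip} and \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{muhom}]
1.) First consider the microlocalization $\mu_Y\F$ along $Y=\{z=0\}$, in coordinates $(y,z;\xi,\zeta)$ on $T^*M$. We show
\begin{equation}\label{eq:mu}
\chi\bigl((\mu_Y\F)_p\bigr)=\nu_{T^*_YM,\,CC(\F)}(p)
\end{equation}
for an orientation of $T^*_YM$ which depends neither on $\F$ nor on $p$. We may assume $p=(0,0;0,\zeta_0)$. Put
\[h(y,w):=\tfrac12|y|^2-\tfrac12|w|^2+\zeta_0\cdot w.\]
For $\epsilon=\tan\theta$, the space $R_{p,\theta}T^*_YM$ is the graph of the differential of $\epsilon h(y,z/\epsilon)$. This fixes the orientation. The map $(y,z;\xi,\zeta)\mapsto(y,z/\epsilon;\xi/\epsilon,\zeta)$ takes this graph to $[dh]$. It takes $CC(\F)$ to $CC(\F_\epsilon)$, where $\F_\epsilon$ is the inverse image of $\F$ under $(y,w)\mapsto(y,\epsilon w)$. The point of the graph with parameter $(y,w)$ has distance $\sqrt{1+\epsilon^2}\,|(y,w)|$ from $p$. So the right side of \eqref{eq:mu} is $\sharp^+_0([dh]\cap CC(\F_\epsilon))$.

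\smallskip
2.) By (C1), $\lim CC(\F_\epsilon)=CC(\beta)$ for a constructible function $\beta$. Lemma~\ref{cone}, \eqref{eq:cont} and (C2) give $\beta(a)=\chi(R\Gamma(\B_a,\F_\epsilon))$, for a small ball $\B_a$ around $a$ and still smaller $\epsilon$. So $\beta$ is the Euler characteristic of the specialization of $\F$ along $Y$ (compare \cite{FM,FKT}). It is invariant under positive dilations of $w$.

The limit set of $\ms(\F_\epsilon)$ is conic, isotropic and invariant under the lifts of these dilations. On any such set $\zeta\cdot w=0$, since the Liouville form vanishes on the orbits. At a point where $dh$ lies in such a set we therefore have
\begin{equation}\label{eq:pos}
h=\tfrac12(|y|^2+|w|^2).
\end{equation}
Since $h$ is locally constant on the set of these points, they do not accumulate at $0$. By \eqref{eq:cont} and \eqref{eq:sch}, the right side of \eqref{eq:mu} equals $\varphi_h\beta(0)$.

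\smallskip
3.) Put $\beta':=\beta\cdot1_{\{|y|\le\delta\}}$ for a small $\delta>0$. Then $h$ is proper on the support of $\beta'$. Applying \eqref{eq:pos} to $|CC(\beta')|$ shows that $\varphi_h\beta'$ vanishes on $\{h=0\}\setminus\{0\}$. Proper base change gives, for small $\eta>0$,
\[\varphi_h\beta(0)=\int_{\{h=0\}}\beta'\,d\chi-\int_{\{h=-\eta\}}\beta'\,d\chi.\]
The level $\{h=-\eta\}$ consists of one point on each ray $\{y\}\times\R_{>0}e$, $|e|=1$. The level $\{h=0\}$ consists of the origin and one point on each ray, except for the rays with $y=0$ and $\zeta_0\cdot e\le0$. Hence
\[\varphi_h\beta(0)=\beta(0)-\int_{\{|e|=1,\ \zeta_0\cdot e\le0\}}\beta(0,e)\,d\chi.\]
This is the compactly supported Euler characteristic of the specialization on $\{y=0,\ \zeta_0\cdot w\le0\}$. By the definition of the Fourier--Sato transform \cite[Sec.~3.7]{KS}, it equals $\chi((\mu_Y\F)_p)$.

\smallskip
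4.) We have $\mu hom(\F,\G)\simeq\mu_Y(\G\boxtimes D\F)$, where $Y\subset M\times M$ is the diagonal. Its conormal bundle $\{(v,v^a)\}$ is identified with $T^*M$ by the first projection. Use \eqref{eq:mu}, Proposition~\ref{inv} and (C3). Then compute $\nu$ at $(p,p^a)$ by \eqref{eq:dyn}, rotating only the first factor. The result is
\[\chi\bigl(\mu hom(\F,\G)_p\bigr)=\pm\,\sharp^+_p\bigl(R_{p,\theta}CC(\F)\cap CC(\G)\bigr),\]
with a sign depending only on $\dim M$. The case $\F=\G=k_M$ and \eqref{eq:sign} show that the sign is $+$.
\end{proof}

We end with the two counterexamples announced in the introduction.

\begin{ex}\label{ex1}
Let $M=\R$, $\F=k_{\{0\}}$ and $f(y)=\mathrm{sgn}(y)|y|^a$, with $0<a<1$ rational. The approximations $f_s(y)=y(y^2+s)^{(a-1)/2}$ satisfy
\[f_s'(y)\ge a\,(y^2+s)^{(a-1)/2}.\]
So the support of $[df]$ has no point over $0$, and the right side of \eqref{eq:sch} is $0$. The left side is $1$ for $K=\{0\}$. Here $CC(\alpha,f)=CC(\alpha)$, so Corollary~\ref{corK} gives the correct value.
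\end{ex}

\begin{ex}\label{ex2}
Let $k=\mathbb F_3$ and $M=\C^2$, and let $j$ be the inclusion of $U=\{z_1\ne0\}$. Let $\mathcal E$ be the local system of rank one on $U$ with monodromy $-1$, and put
\[\F:=Rj_*(k_U\oplus\mathcal E[1]).\]
All stalks of $\F$ have Euler characteristic zero, so $CC(\F)=0$.

In the open solid torus $N=S^3\cap U$, choose closed solid tori $N_0\supset N_1\supset\cdots$, where $N_0$ is a neighborhood of the core and each winds three times around its predecessor. Let $\Sigma$ be their intersection. Its cohomology is the direct limit of that of the $N_l$. The transition maps on $H^1(N_l,k)$ are multiplication by $3=0$, and $\mathcal E$ has monodromy $-1$ on every $N_l$. Hence $R\Gamma(\Sigma,k)=k$ and $R\Gamma(\Sigma,\mathcal E)=0$. By Poincar\'e--Verdier duality, $R\Gamma_\Sigma(N,k)=k[-3]$ and $R\Gamma_\Sigma(N,\mathcal E)=0$.

Choose a $C^\infty$-function $f\le0$ whose zero set is the closed cone $\R_{\ge0}\Sigma$. Then
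\[(R\Gamma_{\{f\ge0\}}\F)_0\simeq R\Gamma_\Sigma(N,k\oplus\mathcal E[1])\simeq k[-3].\]
So for $K=\{0\}$ the left side of \eqref{eq:sch} is $-1$, while the intersection is empty.
\end{ex}

\end{document}
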